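\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem*{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oint}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Hopf order of Nikshych's Hopf algebra]{An elementary determination of the Hopf order of Nikshych's Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuadra and Meir showed that Nikshych's Hopf algebra $H_p$, taken over a number field $K \supseteq \Q(\zeta_p)$, has at most one Hopf order over $\Oint_K$, and that it has one exactly when $(p)$ is the $2(p-1)$-th power of an ideal. We give a short elementary proof of this theorem. It needs neither the classification of group schemes of order $p$, nor Larson's results on integrals, nor the self-duality of $H_p$, and the field $K$ is never extended.
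\end{abstract}

\maketitle

\section*{Introduction}

The group algebra of a finite group is defined over $\Z$, and this is what lies behind Frobenius' theorem on character degrees. Larson \cite{L} extended that theorem to semisimple Hopf algebras having a Hopf order over a number ring. Such an order need not exist, as Cuadra and Meir discovered in \cite{CM1}. In \cite{CM2} they found that its existence can also depend on ramification in the ground field. Their example is the non group-theoretical Hopf algebra $H_p$ of dimension $4p^2$ constructed by Nikshych in \cite{N}.

\begin{theorem-intro}[Cuadra and Meir]
Let $p$ be an odd prime and let $K$ be a number field with a primitive $p$-th root of unity $\zeta$. The $K$-Hopf algebra $H_p$ has a Hopf order over $\Oint_K$ if and only if $(p)=I^{2(p-1)}$ for some ideal $I$ of $\Oint_K$. In that case the Hopf order is unique, and $K$ is not abelian over $\Q$; in particular, $K$ is not cyclotomic.
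\end{theorem-intro}

The statement concerns the Hopf algebra over $K$ given by the generators and relations of \cite[Theorem 1]{CM2}, and it can fail for other forms \cite[Section 6]{CM2}. That presentation, recalled in Section \ref{presentation}, is therefore our definition of $H_p$. No other result of \cite{CM2} is assumed. \par \smallskip

The only earlier proof that we know of is the original one. It classifies the Hopf orders of $KC_p$ by means of theorems of Tate and Oort \cite{TO} and Greither \cite{G}, computes the Hopf algebra $H_p^*$ and its irreducible characters, and constructs an isomorphism $H_p \simeq H_p^*$. After adjoining $\sqrt{p}$ and $\sqrt{\zeta-1}$ to $K$, it produces a smallest and a largest Hopf order, identifies them through two results of \cite{L}, and descends to $K$. The proof given here has none of these steps. \par \smallskip

Our strategy is the following. As an algebra, $H_p$ is a crossed product of $A_0 \oplus A_1$ by $C_2$, where $A_0$ is the group algebra of $\langle u_a,u_b \rangle \simeq C_p \times C_p$ and $A_1 \simeq \mathrm{M}_p(K)$. Let $X$ be a Hopf order. One cocharacter shows that $\frac{1}{p}\sum_{i,j}u_a^iu_b^j \in X$. The key observation is that the adjoint action and coaction make $X \cap A_0$ stable under the interchange of $u_a$ and $u_b$ and under the inversion of $u_b$. These symmetries turn the previous element into
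$$\frac{1}{p}\Big(\sum_i u_a^i\Big) \ot \Big(\sum_i u_a^i\Big),$$
and this square explains the factor $2$ in the exponent $2(p-1)$. Let $I$ be the ideal measuring the divisibility of $u_a-1_{A_0}$ in $X$. Newton's identities now give $I^2 \subseteq (\zeta-1)$, and a commutator in $A_1$ gives the opposite inclusion. Uniqueness comes from the trace form of $A_1$: the elements found in $X$ along the way generate an order of $A_1$ that contains its own dual lattice, and so cannot be enlarged. \par \smallskip

Several ingredients are due to Cuadra and Meir and are reproved here. The use of characters and cocharacters to find elements of $X$ comes from \cite{CM1}. The cocharacter in Lemma \ref{integral} appears in \cite[Lemma 5.2]{CM2} and, for twisted group algebras in general, in \cite[Section 3]{CM3}. The device for passing from $A_0$ to $A_1$ in Proposition \ref{necessity} is that of \cite[Lemma 5.3]{CM2}. The order itself is theirs, and our existence proof is a condensed version of \cite[Theorem 5.11]{CM2}, in which one lemma takes care of all the sums. The main simplification is in the proofs of necessity and uniqueness. \par \smallskip

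Section \ref{prelim} contains standard facts on lattices and Section \ref{sums} two arithmetic lemmas. The Hopf algebra is described in Section \ref{presentation}, and the theorem is proved in Section \ref{orders}.

\section{Preliminaries}\label{prelim}

We fix $p$, $K$, and $\zeta$ as in the theorem and put $R=\Oint_K$. Summation indices without a stated range run from $0$ to $p-1$. Recall that $(p)=(\zeta-1)^{p-1}$ and that $1+\zeta$ is a unit. By unique factorization of ideals,
\begin{equation}\label{condition}
I^{2(p-1)}=(p) \iff I^2=(\zeta-1),
\end{equation}
and at most one ideal $I$ of $R$ has this property. \par \smallskip

A \emph{lattice} in a finite-dimensional $K$-vector space $V$ is a finitely generated $R$-submodule $X$ that spans $V$. It is projective, and its dual lattice $X^{\star}=\{f \in V^* : f(X) \subseteq R\}$ satisfies $X^{\star\star}=X$. We regard $X \ot_R X$ as a lattice in $V \ot V$. A \emph{Hopf order} of a Hopf algebra is a lattice $X$ that is a subring and satisfies $\Delta(X) \subseteq X \ot_R X$, $\varepsilon(X) \subseteq R$, and $S(X) \subseteq X$. A \emph{character} of an algebra is the trace of a finite-dimensional representation. A \emph{cocharacter} of a coalgebra $V$ is a character of $V^*$, viewed as an element of $V$. Group-like elements are cocharacters. \par \smallskip

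The next lemma is essentially \cite[Propositions 1.2 and 1.9]{CM1}.

\begin{lemma}\label{lattices}
Let $X$ be a lattice in $V$.
\begin{enumerate}
\item[(i)] If $U,W \subseteq V$ are subspaces, then $(X \ot_R X) \cap (U \ot W)=(X \cap U) \ot_R (X \cap W)$.
\item[(ii)] If $V$ is an algebra and $XX \subseteq X$, then every character of $V$ maps $X$ into $R$.
\item[(iii)] If $V$ is a coalgebra and $\Delta(X) \subseteq X \ot_R X$, then $X$ contains every cocharacter.
\item[(iv)] In the situation of {\rm (ii)}, let $W \subseteq V$ be a subalgebra, possibly with a different identity element, and $\varphi:W \to K$ an algebra map. Then $\id \ot \varphi$ maps $(X \ot_R X) \cap (V \ot W)$ into $X$. In particular, if $e$ is a nonzero idempotent and $x \ot e \in X \ot_R X$, then $x \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The submodules $X \cap U$ and $X \cap W$ span $U$ and $W$. They are direct summands of $X$, since the quotients are torsion-free and hence projective.

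(ii) The elements of $X$ are integral over $R$, and so are their eigenvalues in any representation.

(iii) Apply (ii) to $X^{\star}$.

(iv) By (i) the intersection is $X \ot_R (X \cap W)$, and by (ii) we have $\varphi(X \cap W) \subseteq R$. For the last assertion take $W=Ke$.
\end{proof}

\section{Power sums and geometric sums}\label{sums}

The first lemma will take the place of the classification of the Hopf orders of $KC_p$.

\begin{lemma}\label{newton}
Let $c_1,\ldots,c_{p-1} \in R$ and put $s_k=c_1^k+\cdots+c_{p-1}^k$. If $s_k^2 \in (p)$ for all $k \geq 1$, then $c_1^2 \in (\zeta-1)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation at a prime above $p$, scaled so that $\nu(p)=1$. Let $E_k \in R$ be the $k$-th elementary symmetric function of the $c_i$. For $1 \leq k \leq p-1$ we have $\nu(k)=0$, so Newton's identity $kE_k=\sum_{i=1}^k(-1)^{i-1}E_{k-i}s_i$ yields $\nu(E_k) \geq \frac{1}{2}$. From $c_1^{p-1}=\sum_{k=1}^{p-1}(-1)^{k-1}E_kc_1^{p-1-k}$ we get $\nu(c_1^2) \geq \frac{1}{p-1}=\nu(\zeta-1)$. No other prime divides $\zeta-1$.
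\end{proof}

The second is a two-sided variant of \cite[Proposition 5.10]{CM2}.

\begin{lemma}\label{geometric}
Suppose that $I^{2(p-1)}=(p)$. Let $D$ be a torsion-free $R$-algebra with identity element $e$, and let $w,x,y,z \in e+ID$. Then the element
$$[w,x,y,z]:=\frac{1}{p}\sum_{k,l} w^kx^ly^lz^k$$
of $D \ot_R K$ belongs to $D$.
\end{lemma}

\begin{proof}
The $R$-linear map $T(d)=wdz$ satisfies $(T-\id)(D) \subseteq ID$. The integer polynomials $\sum_k T^k$ and $(T-1)^{p-1}$ are congruent modulo $p$, and $p \in I^{p-1}$. Hence $\sum_k T^k$ maps $D$ into $I^{p-1}D$. The same is true of $\sum_l U^l$, where $U(d)=xdy$. Therefore $\sum_{k,l}T^kU^l(e) \in I^{2(p-1)}D=pD$.
\end{proof}

\section{The presentation of Nikshych's Hopf algebra}\label{presentation}

We write $H$ for $H_p$. Let $A_0$ and $A_1$ be the $K$-algebras, with identity elements $e_0$ and $e_1$, presented by
$$\begin{array}{lll}
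A_0: & \quad u_a^p=u_b^p=e_0, & \quad u_au_b=u_bu_a, \vspace{3pt} \\
A_1: & \quad v_a^p=v_b^p=e_1, & \quad v_av_b=\zeta v_bv_a.
\end{array}$$
Their bases are $u_{ij}=u_a^iu_b^j$ and $v_{ij}=v_a^iv_b^j$, with indices modulo $p$. Powers and inverses are taken inside $A_0$ or $A_1$. We have $v_{ij}v_{kl}=\zeta^{-jk}v_{i+k,j+l}$. The algebra $A_1$ is isomorphic to $\mathrm{M}_p(K)$, and its matrix trace is $\tr(v_{ij})=p\,\delta_{i,0}\delta_{j,0}$. \par \smallskip

Put $A=A_0 \oplus A_1$. As an algebra, $H=A \oplus gA$, where
$$g^2=1, \qquad gu_a=u_bg, \qquad gu_b=u_ag, \qquad gv_a=v_ag, \qquad gv_b=v_bg.$$
Thus $e_0$ and $e_1$ are central idempotents with sum $1$. The Hopf algebra structure, written on the basis of $A$, is
\begin{equation}\label{hopfA}
\begin{array}{lll}
\Delta(u_{ij})=u_{ij} \ot u_{ij}+v_{ij} \ot v_{i,-j}, & \quad \varepsilon(u_{ij})=1, & \quad S(u_{ij})=u_{ij}^{-1}, \vspace{3pt} \\
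\Delta(v_{ij})=u_{ij} \ot v_{ij}+v_{ij} \ot u_{i,-j}, & \quad \varepsilon(v_{ij})=0, & \quad S(v_{ij})=v_{i,-j}^{-1}.
\end{array}
\end{equation}
Finally, $\varepsilon(g)=1$, $S(g)=g$, and $\Delta(g)=(g \ot g)(\Omega_{00}+\Omega_{01}+\Omega_{10}+\Omega_{11})$, with
\begin{align*}
\Omega_{00} & =\frac{1}{p^2}\sum_{i,j,k,l}\zeta^{jk-il}\,u_{ij} \ot u_{kl}, &
\Omega_{01} & =\frac{1}{p}\sum_{k,l}\zeta^{-kl}\,u_{k,l-k} \ot v_{ll}, \\
\Omega_{10} & =\frac{1}{p}\sum_{k,l}\zeta^{kl}\,v_{l,-l} \ot u_{k,l-k}, &
\Omega_{11} & =\frac{1}{p}\sum_{k,l}v_{kl} \ot v_{-l,k}.
\end{align*}
(In $\Omega_{01}$ and $\Omega_{10}$ our index $l$ is the $k+l$ of \cite[Theorem 1]{CM2}.) \par \smallskip

Both $A$ and $gA$ are subcoalgebras of $H$, and $e_1H$ is a Hopf ideal. So $e_0H \simeq H/e_1H$ is a Hopf algebra, with comultiplication
$$\Delta_0(x)=\Delta(x)(e_0 \ot e_0).$$
For $\Delta_0$, the subspaces $A_0$ and $gA_0$ are subcoalgebras and the $u_{ij}$ are group-like.

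\section{Orders of Nikshych's Hopf algebra}\label{orders}

In the first two subsections $X$ is an arbitrary Hopf order of $H$ and $X_0=X \cap A_0$.

\subsection{Elements common to all Hopf orders}

\begin{lemma}\label{idempotents}
The idempotents $e_0$ and $e_1$ lie in $X$.
\end{lemma}

\begin{proof}
The element $e_0-e_1$ is group-like, so $2e_0=1+(e_0-e_1) \in X$. The right coideal spanned by $u_b$ and $v_b$ has cocharacter $u_b+u_b^{-1}$, which is also in $X$. Let $\eta:H \to K$ be the algebra map with $\eta(u_a)=\eta(u_b)=\zeta$, $\eta(g)=1$, and $\eta(A_1)=0$. Since $\eta(X) \subseteq R$, the order $X$ contains
$$(\eta \ot \id)\Delta(u_b+u_b^{-1})-\zeta^{-1}(u_b+u_b^{-1})=(\zeta-\zeta^{-1})u_b$$
and its $p$-th power $(\zeta-\zeta^{-1})^pe_0$. As $2$ and $\zeta-\zeta^{-1}$ are coprime, $e_0 \in X$. Then $e_1=1-e_0 \in X$.
\end{proof}

Together with Lemma \ref{lattices}(i), this gives
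\begin{equation}\label{delta0}
\Delta_0(X \cap C) \subseteq (X \cap C) \ot_R (X \cap C) \qquad \text{for } C=A_0 \text{ and } C=gA_0.
\end{equation}
In particular $u_{ij} \in X_0$, by Lemma \ref{lattices}(iii). \par \smallskip

We will know that $g \in X$ only at the very end. Until then the following element is an adequate substitute.

\begin{lemma}\label{substitute}
There is $t \in X \cap gA$ with $\varepsilon(t)=1$. Moreover, $\Delta(t)=\sum t_{(1)} \ot t_{(2)}$ can be written with all $t_{(1)}$ and $t_{(2)}$ in $X \cap gA$.
\end{lemma}

\begin{proof}
The second assertion holds for every element of $X \cap gA$, by Lemma \ref{lattices}(i). Since $\varepsilon=(\varepsilon \ot \varepsilon)\Delta$, the nonzero ideal $\varepsilon(X \cap gA)$ of $R$ is then contained in its square. Hence it is $R$.
\end{proof}

\begin{lemma}\label{integral}
The element $\Lambda=\frac{1}{p}\sum_{i,j}u_{ij}$ lies in $X_0$.
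\end{lemma}

\begin{proof}
The algebra dual to $(gA_0,\Delta_0)$ has a basis $\{\gamma_{rs}\}$ given by $\gamma_{rs}(gu_{ij})=\zeta^{ri+sj}$. From $\Delta_0(gu_{ij})=(g \ot g)\Omega_{00}(u_{ij} \ot u_{ij})$ we obtain
$$\gamma_{rs}\gamma_{r's'}=\Big(\frac{1}{p^2}\sum_{i,j,k,l}\zeta^{jk-il+ri+sj+r'k+s'l}\Big)\gamma_{r+r',s+s'}=\zeta^{rs'-sr'}\gamma_{r+r',s+s'},$$
because summing over $i$ and $j$ forces $l=r$ and $k=-s$. The elements $\zeta^{-rs}v_{2r,s}$ of $A_1 \simeq \mathrm{M}_p(K)$ multiply by the same rule, so they define a representation. Its character sends $\gamma_{rs}$ to $p\,\delta_{r,0}\delta_{s,0}=\gamma_{rs}(g\Lambda)$. Thus $g\Lambda$ is a cocharacter of $gA_0$, and $g\Lambda \in X$ by \eqref{delta0} and Lemma \ref{lattices}(iii). Now $x\Lambda=\varepsilon(x)\Lambda$ for all $x \in A$. Taking $x=tg$ we get $\Lambda=t(g\Lambda) \in X$.
\end{proof}

\subsection{The necessary condition}
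Consider the automorphisms $\sigma$ and $\tau$ of $A_0$ defined by $\sigma(u_{ij})=u_{ji}$ and $\tau(u_{ij})=u_{i,-j}$. Put $N=\sum_i u_a^i$.

\begin{lemma}\label{square}
The lattice $X_0$ is stable under $\sigma$ and $\tau$, and $\frac{1}{p}N \ot N \in X_0 \ot_R X_0$.
\end{lemma}

\begin{proof}
Let $x \in X_0$. As $x$ is central in $A$, we have $yx=\sigma(x)y$ for all $y \in gA$. Hence
$$\sigma(x)=\sigma(x)\sum t_{(1)}S(t_{(2)})=\sum t_{(1)}\,x\,S(t_{(2)}) \in X.$$
By \eqref{hopfA}, the only term of $(\Delta \ot \id)\Delta(u_{ij})$ whose outer factors are both in $A_1$ is $v_{ij} \ot u_{i,-j} \ot v_{i,-j}$, and $v_{ij}S(v_{i,-j})=e_1$. Hence
$$\tau(x) \ot e_1=\sum x_{(2)} \ot x_{(1)}S(x_{(3)})e_1 \in X \ot_R X,$$
and $\tau(x) \in X$ by Lemma \ref{lattices}(iv). \par \smallskip

Let $m$ denote the multiplication. By \eqref{delta0}, the map $\pi=m(\id \ot \tau)\Delta_0$ also preserves $X_0$. It sends $u_{ij}$ to $u_a^{2i}$. Since $p$ is odd,
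\[
\frac{1}{p}N \ot N=\frac{1}{p}\sum_{i,j}u_a^{2i} \ot u_a^{2j}=(\pi \ot \pi\sigma)\Delta_0(\Lambda) \in X_0 \ot_R X_0. \qedhere
\]
\end{proof}

\begin{proposition}\label{necessity}
There is an ideal $I$ of $R$ with $I^2=(\zeta-1)$. For $J=I^{-1}$, the order $X$ contains
\begin{equation}\label{generators}
J(u_a-e_0), \qquad J(u_b-e_0), \qquad J(v_a-e_1), \qquad J(v_b-e_1).
\end{equation}
\end{proposition}

\begin{proof}
Define $I=\{f(u_a-e_0) : f \in X_0^{\star}\}$. This is a nonzero ideal of $R$, and $J(u_a-e_0) \subseteq X_0^{\star\star}=X_0$. Applying $\sigma$ gives $J(u_b-e_0) \subseteq X_0$. For $\alpha \in J$ it follows that
$$\alpha(v_b \ot v_b^{-1}-e_1 \ot e_1)=\Delta\big(\alpha(u_b-e_0)\big)(e_1 \ot e_1) \in X \ot_R X.$$
Lemma \ref{lattices}(iv), used with the algebra map $K[v_b] \to K$, $v_b \mapsto 1$, yields $\alpha(v_b-e_1) \in X$. In the same way $\alpha(v_a-e_1) \in X$. So $X$ contains the sets \eqref{generators}, and in particular $v_a$ and $v_b$. It remains to compute $I^2$. \par \smallskip

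The commutator of $v_a-e_1$ and $v_b-e_1$ is $(\zeta-1)v_bv_a$. Multiplying by $v_a^{p-1}v_b^{p-1}$, we find that $J^2(\zeta-1)e_1 \subseteq X$. Lemma \ref{lattices}(ii) shows that $X \cap Ke_1=Re_1$, and therefore $(\zeta-1) \subseteq I^2$. \par \smallskip

For the opposite inclusion, view $A_0^*$ as the algebra of functions on the group $\{u_{ij}\}$ with the pointwise product. By \eqref{delta0}, $X_0^{\star}$ is a subring, with identity element $\varepsilon$. Let $c=f(u_a-e_0)$ with $f \in X_0^{\star}$. Subtracting $f(e_0)\varepsilon$ from $f$, we may assume that $f(e_0)=0$. The elements $c_i=f(u_a^i) \in R$, for $1 \leq i \leq p-1$, then have power sums $s_k=f^k(N)$. Applying $f^k \ot f^k$ to the tensor of Lemma \ref{square} gives $s_k^2 \in (p)$. By Lemma \ref{newton}, $c^2=c_1^2 \in (\zeta-1)$. This holds for all $c \in I$, and $I$ is locally principal, so $I^2 \subseteq (\zeta-1)$.
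\end{proof}

\subsection{The Hopf order}
Suppose now that $I$ is an ideal with $I^2=(\zeta-1)$, and put $J=I^{-1}$. Let $B$ be the $R$-subalgebra of $A$ generated by $e_0$, $e_1$, and the sets \eqref{generators}. We write $B_i=e_iB$, so that $B=B_0 \oplus B_1$.

\begin{proposition}\label{existence}
The $R$-module $Y=B \oplus gB$ is a Hopf order of $H$.
\end{proposition}

\begin{proof}
It is a subring because $gBg=B$. In what follows $w$ is any of $u_a,u_b,v_a,v_b$, and $e \in \{e_0,e_1\}$ is the corresponding identity element. \par \smallskip

{\it Step 1. $Y$ is a lattice.} The ring $Z(w)=\sum_{n \geq 0}J^n(w-e)^n$ contains the powers of $w$. The isomorphism $K[w] \to K^p$, $w \mapsto (\zeta^i)_i$, takes it into $R^p$, because $J(\zeta-1) \subseteq R$. So $Z(w)$ is a lattice in $K[w]$. Clearly $B_0=Z(u_a)Z(u_b)$. Put $P=J(v_a-e_1)$ and $Q=J(v_b-e_1)$. Since $J^2(\zeta-1)=R \subseteq J$, the identity
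$$(v_a-e_1)(v_b-e_1)-\zeta(v_b-e_1)(v_a-e_1)=(\zeta-1)(v_a+v_b-e_1)$$
gives $QP \subseteq PQ+P+Q+Re_1$. Any product of copies of $P$ and $Q$ can thus be reordered modulo shorter products, and $B_1=Z(v_a)Z(v_b)$ by induction on the length. Hence $B$ is a lattice in $A$, and $Y$ is a lattice in $H$. \par \smallskip

{\it Step 2. $B$ is a Hopf order of $A$.} The maps $\Delta$, $\varepsilon$, and $S$ send $e_0$ and $e_1$ into $B \ot_R B$, $R$, and $B$ respectively. As $IJ=R$, every power of $w$ is congruent to $e$ modulo $IB$. Formulas \eqref{hopfA} then show that
$$\Delta(w-e) \in I(B \ot_R B), \qquad \varepsilon(w-e)=0, \qquad S(w-e) \in IB.$$
Multiplying by $J$ gives the required inclusions for the generators \eqref{generators}. \par \smallskip

{\it Step 3. The element $g$.} Since $\varepsilon(g)=1$ and $S(g)=g$, we only have to show that $\Omega_{ij} \in B_i \ot_R B_j$. Three of the four cases follow from Lemma \ref{geometric}, applied to $D=B_i \ot_R B_j$. Indeed, the relation $v_b^kv_a^lv_b^{-k}=\zeta^{-kl}v_a^l$ gives
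\begin{align*}
\Omega_{01} & =[\,u_a \ot v_b,\ u_b \ot v_a,\ e_0 \ot v_b,\ u_b^{-1} \ot v_b^{-1}\,], \\
\Omega_{10} & =[\,v_b^{-1} \ot u_a,\ v_a \ot u_b,\ v_b^{-1} \ot e_0,\ v_b \ot u_b^{-1}\,], \\
\Omega_{11} & =[\,v_a \ot e_1,\ v_b \ot e_1,\ e_1 \ot v_a^{-1},\ e_1 \ot v_b\,].
\end{align*}
For the last case write $\Omega_{00}=FF'$, where
$$F=\frac{1}{p}\sum_{i,l}\zeta^{-il}u_a^i \ot u_b^l \qquad \text{and} \qquad F'=\frac{1}{p}\sum_{j,k}\zeta^{jk}u_b^j \ot u_a^k.$$
The linear isomorphism $K[u_a] \ot K[u_b] \to A_1$, $u_a^i \ot u_b^l \mapsto v_a^iv_b^l$, carries $Z(u_a) \ot_R Z(u_b)$ onto $B_1$ by Step 1. It sends $F$ to $\frac{1}{p}\sum_{i,l}v_b^lv_a^i=[v_b,v_a,e_1,e_1] \in B_1$. Hence $F \in B_0 \ot_R B_0$. The same holds for $F'$, which is the flip of $(S \ot \id)(F)$.
\end{proof}

\begin{proposition}\label{uniqueness}
Every Hopf order $X$ of $H$ is equal to $Y$.
\end{proposition}

\begin{proof}
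The ideal $I$ is unique, so $B \subseteq X$ by Lemma \ref{idempotents} and Proposition \ref{necessity}. \par \smallskip

{\it Step 1. $e_1X \subseteq Y$.} Each $y \in A_1$ satisfies $y=\frac{1}{p}\sum_{i,j}\tr(yv_{ij}^{-1})v_{ij}$, and Lemma \ref{geometric} gives
$$\frac{1}{p}\sum_{i,j}v_{ij}^{-1} \ot v_{ij}=[\,v_b^{-1} \ot e_1,\ v_a^{-1} \ot e_1,\ e_1 \ot v_a,\ e_1 \ot v_b\,] \in B_1 \ot_R B_1.$$
Consequently,
\begin{equation}\label{tracedual}
\tr(yB_1) \subseteq R \implies y \in B_1.
\end{equation}

We use two characters of $H$. The first, $\chi$, comes from the algebra map $H \to A_1$ that kills $A_0$, fixes $A_1$, and sends $g$ to $e_1$. The second, $\psi$, comes from the representation that kills $A_1$ and is given by
$$u_a \mapsto \begin{pmatrix} \zeta & 0 \\ 0 & 1 \end{pmatrix}, \qquad
u_b \mapsto \begin{pmatrix} 1 & 0 \\ 0 & \zeta \end{pmatrix}, \qquad
g \mapsto \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.$$
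Let $x=y+gy' \in e_1X$, with $y,y' \in A_1$. Then
$$\chi(x)=\tr(y)+\tr(y'), \qquad \sum \psi(x_{(1)}u_a)\chi(x_{(2)})=(1+\zeta)\tr(y).$$
To check the second formula, note that $\psi$ vanishes on $A_1$ and on the subcoalgebra $gA$. So $gy'$ contributes nothing, while $v_{ij}$ contributes $\psi(u_{ij}u_a)\tr(v_{ij})=\psi(u_a)\tr(v_{ij})$. Both left-hand sides are in $R$ by Lemma \ref{lattices}(ii). As $1+\zeta$ is a unit, $\tr(y)$ and $\tr(y')$ are in $R$. The same applies to $xz \in e_1X$ for every $z \in B_1$, and \eqref{tracedual} yields $y,y' \in B_1$. \par \smallskip

{\it Step 2. $e_0X \subseteq Y$.} Let $x \in e_0X$. Since $\Delta(e_0)(1 \ot e_1)=e_1 \ot e_1$, the tensor $\Delta(x)(1 \ot e_1)$ lies in $e_1X \ot_R e_1X \subseteq Y \ot_R Y$. The map $y \ot z \mapsto \Delta(y)(1 \ot S(z))$ preserves $Y \ot_R Y$, and it sends this tensor to $\sum x_{(1)} \ot x_{(2)}S(x_{(3)})e_1=x \ot e_1$. By Lemma \ref{lattices}(iv), $x \in Y$. \par \smallskip

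{\it Step 3. $Y \subseteq X$.} The first two steps show that $X \subseteq Y$, so $X \cap gA \subseteq gB$. With $t$ as in Lemma \ref{substitute}, each $gt_{(1)}$ therefore lies in $B \subseteq X$. Hence $g=\sum (gt_{(1)})S(t_{(2)}) \in X$.
\end{proof}

\subsection{Main result}
We now put the three propositions together.

\begin{theorem}
The Hopf algebra $H$ has a Hopf order over $R$ if and only if $(p)=I^{2(p-1)}$ for some ideal $I$ of $R$. In that case $Y$ is its only Hopf order, and $K$ is not abelian over $\Q$; in particular, $K$ is not cyclotomic.
\end{theorem}

\begin{proof}
In view of \eqref{condition}, the condition is necessary by Proposition \ref{necessity} and sufficient by Proposition \ref{existence}. Uniqueness is Proposition \ref{uniqueness}. \par \smallskip

If the condition holds, then $2(p-1)$ divides every ramification index of $p$ in every number field containing $K$. Were $K$ abelian over $\Q$, the Kronecker--Weber theorem would place it in a cyclotomic field $\Q(\zeta_n)$, with $p \mid n$. The ramification index of $p$ in that field is $(p-1)p^{r-1}$, where $p^r$ is the largest power of $p$ dividing $n$; see \cite[Chapter I, (10.3)]{Ne}. This is not a multiple of $2(p-1)$, because $p$ is odd.
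\end{proof}

\end{document}
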